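\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Optimal Compactness of Alexandrov-Nirenberg Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\ge2$, we show that an Alexandrov-Nirenberg surface is controlled in $C^{k,\alpha}$ by the $C^{k-1,\alpha}$-norm and the nondegeneracy of its Gauss curvature. No bound on the boundary curves is assumed, and the exponent is sharp.
\end{abstract}
\maketitle

\section{Introduction}

A compactness theorem for convex surfaces measures how much of their shape is controlled by their intrinsic geometry. For closed surfaces of positive Gauss curvature $K$, all derivatives of the embedding are so controlled. This goes back to the solutions of the Weyl problem by Nirenberg \cite{N1} and Pogorelov \cite{P}.

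Much less survives if $K$ may vanish. Guan and Li \cite{GL} and Hong and Zuily \cite{HZ} obtained $C^{1,1}$ embeddings. Iaia \cite{Ia} showed that $C^3$ can fail, and Jiang and Shi \cite{JS} recently showed that $C^2$ can fail, even for a smooth metric. Better estimates require information on the way $K$ vanishes; see \cite{GS} and \cite{LS} for isolated zeros.

Curvature vanishing along curves arises in rigidity theory. Alexandrov \cite{AL} and Nirenberg \cite{N2} studied closed surfaces with $\int K^+=4\pi$. If $\nabla K\ne0$ where $K=0$, the region $\{K\ge0\}$ of such a surface has the structure described below; see \cite{HQH} and \cite[Theorem A]{HHH}. Han, Hong and Huang \cite{HHH} base their estimates on this structure. We take it as the definition, so that only two derivatives are needed.

\begin{dfn}\label{dfn}
A compact $C^2$ surface $\Sigma\subset\mathbb R^3$ with nonempty $C^2$ boundary is an {\it Alexandrov-Nirenberg surface} if

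(1) $\Sigma$ is obtained from the boundary of a convex body $\mathcal C$ by removing the interiors of finitely many disjoint planar convex discs, called faces, and the plane of each face is tangent to $\Sigma$ along its edge;

(2) $K\in C^1(\Sigma)$, $K>0$ in the interior, and $\nabla K\neq0$ on $\partial\Sigma$.
\end{dfn}

It follows that $K=0$ on $\partial\Sigma$ and $\int_\Sigma K=4\pi$. We write $g$ and $h$ for the fundamental forms, $J$ for the number of faces, and $k_g$ for the geodesic curvature of $\partial\Sigma$.

The main theorem of \cite{HHH} asserts that, for fixed $J$ and $k\ge2$, the Alexandrov-Nirenberg surfaces of class $C^{k+3,\alpha}$ with
\begin{equation}\label{old}
|g|_{C^{k+2,\alpha}}+\max_{\partial\Sigma}\frac1{|\nabla K|}+\max_{\partial\Sigma}\frac1{|k_g|}\le C
\end{equation}
form a compact set in the $C^k$-topology. The interior estimate used there, \cite[Theorem 2.7]{HHH}, also depends on a positive lower bound for $K$ away from $\partial\Sigma$. Such a bound has to be read as part of the hypothesis; see Proposition \ref{ex-int}. To our knowledge, no stronger compactness result for these surfaces is known.

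We prove that the Gauss curvature alone suffices, and we find the exact amount of regularity. Our norms are intrinsic. For a tensor field $A$, we set $|A|_{C^{m,\alpha}}=\sum_{i\le m}\sup|\nabla^iA|+[\nabla^mA]_\alpha$. Here $[B]_\alpha$ is the least constant such that the values of $B$ at the ends of any $C^1$ curve of length $l$ differ, after parallel transport along the curve, by at most $[B]_\alpha l^\alpha$. Surfaces $\Sigma_i$ converge to $\Sigma$ in $C^{k,\beta}$ if there are diffeomorphisms of $\Sigma$ onto $\Sigma_i$ converging in $C^{k,\beta}$ to the inclusion.

\begin{theorem}\label{main}
Given an integer $k\ge2$, $\alpha\in(0,1)$ and $\Lambda\ge1$, let $\mathcal A_{k,\alpha,\Lambda}$ be the set of Alexandrov-Nirenberg surfaces with
\begin{equation}\label{hyp}
|K|_{C^{k-1,\alpha}(\Sigma)}\le\Lambda,\qquad K+|\nabla K|\ge\frac1\Lambda\quad\text{on }\Sigma.
\end{equation}
Every $\Sigma\in\mathcal A_{k,\alpha,\Lambda}$ is of class $C^{k,\alpha}$ up to the boundary, and
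$$|h|_{C^{k-2,\alpha}(\Sigma)}+|k_g|_{C^{k-2,\alpha}(\partial\Sigma)}+\max_{\partial\Sigma}\frac1{|k_g|}+J+\diam\Sigma\le C(k,\alpha,\Lambda).$$
Modulo translations, $\mathcal A_{k,\alpha,\Lambda}$ is compact in $C^{k,\beta}$ for every $\beta<\alpha$.
\end{theorem}

Near the boundary, no interior nondegeneracy is needed. Let $d$ be the intrinsic distance to $\partial\Sigma$ and $\Sigma_\delta=\{d<\delta\}$.

\begin{theorem}\label{bdry}
Let $k,\alpha,\Lambda$ be as above and $\Sigma$ be an Alexandrov-Nirenberg surface with
\begin{equation}\label{hypb}
|K|_{C^{k-1,\alpha}(\Sigma)}\le\Lambda,\qquad \min_{\partial\Sigma}|\nabla K|\ge\frac1\Lambda,\qquad\diam\Sigma\le\Lambda.
\end{equation}
Then $\Sigma$ is of class $C^{k,\alpha}$ up to the boundary and, for some positive $\delta$ and $C$ depending only on $k,\alpha,\Lambda$,
$$|h|_{C^{k-2,\alpha}(\Sigma_\delta)}+|k_g|_{C^{k-2,\alpha}(\partial\Sigma)}+\max_{\partial\Sigma}\frac1{|k_g|}\le C.$$
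\end{theorem}

In the setting of \cite{HHH}, Theorem \ref{main} takes the following form.

\begin{cor}\label{cor}
Let $D\subset\mathbb R^2$ be a bounded smooth domain and $\mathbf r\in C^2(\bar D)$ parametrize an Alexandrov-Nirenberg surface. If $k\ge2$, $\alpha\in(0,1)$ and
$$|g|_{C^{k+1,\alpha}(\bar D)}+|g^{-1}|_{L^\infty(D)}+\max_{\bar D}\frac1{K+|\nabla K|}\le\Lambda,$$
then $|D\mathbf r|_{C^{k-1,\alpha}(\bar D)}\le C(k,\alpha,\Lambda,D)$.
\end{cor}

Thus the bound on $1/|k_g|$ in \eqref{old} is redundant, the surface need only be $C^2$ to begin with, and one derivative of the metric is saved. Section \ref{sec-ex} shows that this is optimal. The estimate fails in $C^{k,\beta}$ for $\beta>\alpha$, and metrics bounded in $C^{k+1}$ do not give compactness in $C^k$. The nondegeneracy in \eqref{hyp} cannot be dropped either on the boundary or in the interior. Without it, a $C^{1,1}$ bound remains for $C^4$ surfaces with $K$ bounded in $C^2$.

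On $\partial\Sigma$, the nonzero principal curvature $N$ satisfies $N^2|k_g|=|\nabla K|$. In \cite{HHH}, this identity supplies boundary data for the maximum principle. We have no such data, and for $k=2$ we cannot differentiate $K$ twice. The proof has three steps.

Step 1. Bound the mean curvature from above by an integral form of Weyl's estimate, in which the boundary term has a favorable sign.

Step 2. Bound $N$ from below and estimate its oscillation, after a partial Legendre transform.

Step 3. Obtain the sharp exponent from a Schauder estimate in ordinary H\"older spaces, differentiating only in the normal direction.

The computation behind Step 1 is classical; see \cite{N1}, \cite{GL}. The idea of applying De Giorgi iteration to the reciprocal of $N$ comes from \cite{HHH}. The partial Legendre transform is a standard tool for degenerate Monge-Amp\`ere equations in the plane; see \cite{GS}, \cite{DS}, \cite{JS}. A related problem with a flat side is studied in \cite{DL}. For the linear operator in Step 3, Schauder estimates are known in anisotropic spaces \cite{DH}, \cite{FP} and in tangential H\"older norms \cite{HH}. We prove the version we need by Caffarelli's approximation method \cite{Ca}.

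Section \ref{sec-int} contains the interior estimates and Section \ref{sec-eq} the equations used near the boundary. Sections \ref{sec-sup} and \ref{sec-hol} treat the $L^\infty$ and H\"older norms of the second fundamental form. The main results are proved in Section \ref{sec-high} and their optimality in Section \ref{sec-ex}. The linear estimate is in the appendix, Section \ref{sec-app}.

\section{Interior Estimates}\label{sec-int}

In this section, we construct uniform coordinates and estimate the surface away from its boundary. Until the end of the proof of Theorem \ref{bdry}, we assume \eqref{hypb} unless stated otherwise. Constants $c,C$, and sizes called definite, depend only on $k,\alpha,\Lambda$. Constants $C'$ may depend on the surface.

\begin{lemma}\label{chart}
Assume only $K\le\Lambda$. Each point of $\partial\mathcal C$ is the center of a chart onto a disc of radius $c$, of class $C^2$ on $\Sigma$, in which
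$$\tfrac12\delta_{ij}\le g_{ij}\le2\delta_{ij},\qquad|g_{ij}|_{C^1}\le C.$$
Here $c$ and $C$ depend only on $\Lambda$.
\end{lemma}

\begin{proof}
Let $\psi$ be the support function of $\mathcal C$. Then $\nabla^2\psi+\psi\,\mathrm{Id}$ is a nonnegative matrix measure on $\mathbb S^2$, with determinant $1/K\ge1/\Lambda$ away from the normals of the faces. Average $\psi$ over rotations against a smooth approximate identity. Since $\det^{1/2}$ is concave, we obtain smooth convex surfaces with $0<K\le\Lambda$. They converge to $\partial\mathcal C$ in $C^1$, because $\partial\mathcal C$ is convex and $C^1$.

Their injectivity radii are at least $\pi/\sqrt\Lambda$ by Klingenberg \cite{Kl}. By Jost and Karcher \cite{JK}, they therefore have harmonic charts of uniform size with uniform $C^{1,1/2}$ bounds on the metric. We pass to the limit. An isometry between $C^1$ metrics is $C^2$ \cite{CH}, so the limit charts are $C^2$ in the interior of $\Sigma$. This extends to $\partial\Sigma$ by the transformation law of Christoffel symbols.
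\end{proof}

If a piece of $\Sigma$ is the graph of a convex function $u$, then
\begin{equation}\label{MA}
\det D^2u=f:=K(1+|Du|^2)^2,
\end{equation}
and the Christoffel symbols are $u_lu_{ij}/(1+|Du|^2)$. Writing out $\nabla^iK$ in these coordinates, we see that
\begin{equation}\label{conv}
\begin{aligned}
|u|_{C^{1,1}}\le C&\ \Longrightarrow\ |K|_{C^{1,\alpha}}\le C,\\
|u|_{C^{m,\alpha}}\le C&\ \Longrightarrow\ |K|_{C^{m,\alpha}}\le C\quad\text{for }2\le m\le k-1,
\end{aligned}
\end{equation}
where all norms are taken in the graph coordinates.

\begin{theorem}\label{interior}
The body $\mathcal C$ contains a ball of radius $c$. If $K\ge\lambda>0$ on the intrinsic ball $B_\lambda(P)$, then $\Sigma$ is near $P$ a graph over a disc of radius $c(\lambda)$, with $C^{k+1,\alpha}$-norm at most $C(\lambda)$.
\end{theorem}

\begin{proof}
Let $\mathbf n$ be the inner normal. The projection of $\mathcal C$ along a unit vector $e$ has area
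$$\frac12\int_{\partial\mathcal C}|e\cdot\mathbf n|\ge\frac1{2\Lambda}\int_\Sigma|e\cdot\mathbf n|K=\frac\pi\Lambda.$$
Hence every width of $\mathcal C$ is at least $\pi/\Lambda^2$, and $\mathcal C$ contains a ball of definite radius. It follows that $\partial\mathcal C$ is locally a uniformly Lipschitz graph.

Near $P$, the function $f$ in \eqref{MA} lies between positive constants. In two dimensions, this implies a uniform modulus of strict convexity (Alexandrov) and an interior $C^{1,\gamma}$ estimate (Caffarelli). If $f$ is also H\"older continuous, Caffarelli's interior $C^{2,\gamma}$ estimate holds; see \cite{Fi} for these results. Since $K$ is Lipschitz, both estimates apply. We then iterate \eqref{conv} and the classical Schauder estimate.
\end{proof}

In particular, the interior of $\Sigma$ is of class $C^{k+1,\alpha}$. Next, we describe a neighborhood of $\partial\Sigma$.

\begin{lemma}\label{collar}
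There is a definite $\delta_0>0$ with the following properties.

$\operatorname{(1)}$ $cd\le K\le Cd$ in $\Sigma_{\delta_0}$.

$\operatorname{(2)}$ There are at most $C$ uniformly bi-Lipschitz charts of $\Sigma$ onto $(-1,1)\times[0,1)$, with second coordinate comparable to $d$, whose half-size subcharts cover $\Sigma_{\delta_0}$.

$\operatorname{(3)}$ There is a locally Lipschitz vector field $X$ in $\{0<d<\delta_0\}$ with
$$|X-\nabla K|\le Cd^\alpha,\qquad|\dv X|\le Cd^{\alpha-1}.$$
\end{lemma}

\begin{proof}
Take the chart of Lemma \ref{chart} at $P\in\partial\Sigma$, and make a linear change so that $DK(P)$ points vertically upward. Along a curve in $\Sigma$ of small length $l$ starting at $P$, the gradient $DK$ changes by at most $Cl^\alpha$. Hence the boundary curve through $P$ is a graph of slope at most $1$ over an interval of definite length. Moreover, $K$ increases at a definite rate along vertical segments issuing from this graph, so they remain in $\Sigma$ for a definite length. In the region they sweep out, the height $t$ above the graph satisfies $K\le\Lambda d\le Ct\le CK$. Since the area of $\Sigma$ is bounded, (1) and (2) follow.

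For (3), take a Whitney covering by balls of radius comparable to $d$, with bounded overlap, and a subordinate partition of unity with $|\nabla\chi_i|\le C/d$. On the $i$-th ball, let $X_i$ be the vector field which is constant in a chart of Lemma \ref{chart} and equals $\nabla K$ at the center. Set $X=\sum\chi_iX_i$. Then $|X_i-\nabla K|\le Cd^\alpha$ and
$$\dv X=\sum\big(\nabla\chi_i\cdot(X_i-\nabla K)+\chi_i\dv X_i\big)=O(d^{\alpha-1}).\qedhere$$
\end{proof}

\section{Equations near Boundary}\label{sec-eq}

We derive an inequality for the mean curvature and an equation for the reciprocal of a second derivative. Let $\kappa_1,\kappa_2\ge0$ be the principal curvatures, and set
$$S=\kappa_1+\kappa_2,\qquad T=Sg-h.$$
The tensor $T$ is divergence free, with eigenvalues $\kappa_2,\kappa_1$. In particular, $ST\ge Kg$.

\begin{lemma}\label{simons}
In the interior of $\Sigma$, in the sense of distributions,
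\begin{equation}\label{S}
\dv(T\nabla S-\nabla K)\ge\frac1S\big(T(\nabla S,\nabla S)-2\nabla K\cdot\nabla S\big).
\end{equation}
\end{lemma}

\begin{proof}
The Simons identity $\frac12\Delta|h|^2=|\nabla h|^2+h^{ij}S_{ij}+K(\kappa_1-\kappa_2)^2$ and $|h|^2=S^2-2K$ give
$$\dv(T\nabla S-\nabla K)=|\nabla h|^2-|\nabla S|^2+K(\kappa_1-\kappa_2)^2.$$
By approximation, this holds weakly on $C^3$ surfaces. In a principal frame, put $\xi=h_{122}$, $\zeta=h_{112}$ and $\theta_i=\kappa_i/S\in[0,1]$. By the Codazzi equations,
\begin{gather*}
|\nabla h|^2-|\nabla S|^2=4\xi^2-2\xi S_1+4\zeta^2-2\zeta S_2,\\
K_1=\kappa_2S_1+(\kappa_1-\kappa_2)\xi,\qquad K_2=\kappa_1S_2+(\kappa_2-\kappa_1)\zeta.
\end{gather*}
Therefore,
\begin{align*}
|\nabla h|^2-|\nabla S|^2+\frac2S\nabla K\cdot\nabla S
&=(2\xi-\theta_2S_1)^2+\theta_2(2-\theta_2)S_1^2\\
&\quad+(2\zeta-\theta_1S_2)^2+\theta_1(2-\theta_1)S_2^2.
\end{align*}
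The right side is at least $\theta_2S_1^2+\theta_1S_2^2=T(\nabla S,\nabla S)/S$.
\end{proof}

Now fix $P\in\partial\Sigma$ as the origin, with the face in the $(x,y)$-plane and the $x$-axis tangent to $\partial\Sigma$. Near $P$, the surface is the graph of $u\ge0$ over
$$t:=y-\varphi(x)\ge0,$$
where $\varphi$ is concave and $C^2$, and $u=|Du|=0$ on $t=0$. Set $a(x)=K_y(x,\varphi(x))>0$.

Since $u_{yy}>0$ for $t>0$, we may use $x$ and $q=u_y$ as coordinates. We regard
$$Y=y,\qquad p=u_x,\qquad\rho=\frac1{u_{yy}}$$
as functions of $(x,q)$. Derivatives of these functions are taken in $(x,q)$, while $f_y$ and $K_y$ denote derivatives in $(x,y)$. By \eqref{MA}, for $q>0$,
\begin{equation}\label{first}
Y_q=\rho,\qquad p_q=-Y_x=u_{xy}\rho,\qquad p_x=f\rho.
\end{equation}
Eliminating $p$, we get
\begin{equation}\label{Y}
Y_{xx}+(f\rho)_q=Y_{xx}+fY_{qq}+f_y\rho^2=0.
\end{equation}
One more differentiation gives, in the weak sense,
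\begin{equation}\label{rho}
\rho_{xx}+(f\rho_q+f_y\rho^2)_q=0.
\end{equation}

Let $e_1$ be the unit tangent and $e_2$ the inner conormal of $\partial\Sigma$. Since $\mathbf n$ is locally constant on $\partial\Sigma$, we have $h=Ne_2\otimes e_2$ there, for some $N\ge0$. The next lemma extends \cite[Lemma 2.1]{HHH} to $C^2$ surfaces.

\begin{lemma}\label{trace}
We have $N>0$. Hence $\rho$ is continuous up to $q=0$. With $A(x)=\rho(x,0)$,
\begin{equation}\label{kg}
-\varphi''=aA^2,\qquad N^2|k_g|=|\nabla K|\quad\text{on }\partial\Sigma.
\end{equation}
\end{lemma}

\begin{proof}
The function $u^*=qY-u$ satisfies $u^*_q=Y$ and $u^*_{xx}=-f\rho$, and vanishes on $q=0$. Thus $u^*/q\to\varphi$ uniformly as $q\to0$, and
$$\frac{f\rho}q=\frac ft\cdot\frac tq\cdot\rho\longrightarrow-\varphi''$$
as distributions in $x$. Here $f/t\to a$ uniformly, and $t/q$ is the average of $\rho(x,\cdot)$ over $(0,q)$.

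If $N(P)=0$, then for any $L$ we have $\rho\ge L$ near $P$. Hence $-\varphi''\ge aL^2$ near $0$, which is impossible for large $L$. So $N>0$, and the limit above equals $aA^2$. At $x=0$, this is the second identity in \eqref{kg}.
\end{proof}

\section{$L^\infty$-Estimates near Boundary}\label{sec-sup}

In this section, we bound $S$ and $\rho$ from above. Both bounds rest on the following lemma.

\begin{lemma}\label{DG}
Let $\Omega$ be either $(-1,1)\times(0,\delta)$, with second coordinate $t$, or the interior of $\Sigma_\delta$, with $t=d$. Assume $\delta\le c$. Let $w\ge0$ be bounded and locally Lipschitz in $\Omega$, and vanish continuously on $\partial\Omega\cap\{t>0\}$. Suppose that, for all $\ell\ge0$,
$$\int_\Omega t\,|\nabla(w-\ell)_+|^2\le M^2\int_{\{w>\ell\}}t^{\alpha-1}.$$
Then $\sup w\le CM\delta^\sigma$, for some $\sigma=\sigma(\alpha)>0$.
\end{lemma}

\begin{proof}
We first show that, for $s=2+\alpha/2$ and every function $w$ of this type,
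\begin{equation}\label{sob}
\Big(\int_\Omega t^{\alpha-1}w^s\Big)^{2/s}\le C\mathcal E,\qquad\mathcal E=\int_\Omega t|\nabla w|^2.
\end{equation}
In the flat case, Hardy's inequality gives
$$\int t^{\epsilon-1}w^2\le4\epsilon^{-2}\int t^{\epsilon+1}w_t^2\le4\epsilon^{-2}\mathcal E\quad\text{for any }\epsilon>0.$$
Using this with $\epsilon=1$, we also have
$$\int t^2w^4\le\int|(tw^2)_x|\cdot\int|(tw^2)_t|\le C\mathcal E^2.$$
For $\epsilon=\alpha/(4-\alpha)$,
$$t^{\alpha-1}w^s=(t^2w^4)^{\alpha/4}(t^{\epsilon-1}w^2)^{1-\alpha/4},$$
and H\"older's inequality yields \eqref{sob}. On $\Sigma_\delta$, we use Lemma \ref{collar}(2) and a partition of unity. The extra term $C\int tw^2\le C\delta^{2-\alpha}\int t^{\alpha-1}w^2$ is absorbed in the left side for small $\delta$.

Put $\phi(\ell)=\int_{\{w>\ell\}}t^{\alpha-1}$. Applying \eqref{sob} to $(w-\ell)_+$ gives
$$(\ell'-\ell)\phi(\ell')^{1/s}\le CM\phi(\ell)^{1/2}\quad\text{for }\ell'>\ell\ge0.$$
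Since $s>2$, Stampacchia's iteration lemma \cite[Lemma II.B.1]{KS} shows that $\phi$ vanishes at $\ell=CM\phi(0)^{1/2-1/s}$. Finally, $\phi(0)\le C\delta^\alpha$.
\end{proof}

\begin{theorem}\label{upper}
There is a definite $\delta>0$ such that $S\le C$ in $\Sigma_\delta$.
\end{theorem}

\begin{proof}
The function $S$ is continuous on $\Sigma$, and positive by Lemma \ref{trace}. Let $\delta<\delta_0/2$ be fixed below, and set
$$v=\log S+1-\sup_{\Sigma_\delta}\log S.$$
If $v>0$ somewhere on $\{d=\delta\}$, the result follows from Theorem \ref{interior} and Lemma \ref{collar}(1). So suppose $v\le0$ there. For $\ell\ge0$, let $w=(v-\ell)_+$ in $\Sigma_\delta$ and $w=0$ elsewhere. Then $0\le w\le1$.

We first construct a cutoff function. Near $\partial\Sigma$, let $\vartheta$ be the angle between $\mathbf n$ and the normal of the adjacent face. Up to sign, $\nabla\vartheta$ is the image of a unit vector under $h$. Since $Th=Kg$, we have
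$$T(\nabla\vartheta,\nabla\vartheta)\le KS.$$
As $h$ is continuous and $N>0$, we also have $\nabla\vartheta\to Ne_2$ at $\partial\Sigma$. Hence, close to $\partial\Sigma$, we have $d/C'\le\vartheta\le C'd$ and $\nabla K\cdot\nabla\vartheta>0$. Let $\eta$ be $0$ where $\vartheta\le\epsilon^2$, linear in $\log\vartheta$ where $\epsilon^2\le\vartheta\le\epsilon$, and $1$ on the rest of $\Sigma$. For small $\epsilon$,
\begin{equation}\label{cut}
\nabla K\cdot\nabla\eta\ge0,\qquad\int\big(S\,T(\nabla\eta,\nabla\eta)+d^\alpha|\nabla\eta|\big)\le\frac{C'}{|\log\epsilon|}.
\end{equation}

Test \eqref{S} with $w\eta^2$ and discard the term $T(\nabla S,\nabla S)/S$. With $\Psi=(w+w^2)\eta^2$, we obtain
$$\int S\,T\big(\nabla v,\nabla(w\eta^2)\big)\le\int\nabla K\cdot\big(\nabla(w\eta^2)+\eta^2\nabla w^2\big)\le\int\nabla K\cdot\nabla\Psi.$$
The last step uses $\nabla K\cdot\nabla\eta\ge0$. By the Cauchy inequality, \eqref{cut} and $ST\ge Kg$, the left side is at least $c\int d\,\eta^2|\nabla w|^2-o(1)$ as $\epsilon\to0$. By Lemma \ref{collar}(3), the right side equals
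$$\int(\nabla K-X)\cdot\nabla\Psi-\int\Psi\dv X\le C\int d^\alpha\eta^2|\nabla w|+C\int_{\{w>0\}}d^{\alpha-1}+o(1).$$
We absorb the gradient term, use $d^{2\alpha-1}\le d^{\alpha-1}$, and let $\epsilon\to0$. This gives
$$\int d\,|\nabla(v-\ell)_+|^2\le C\int_{\Sigma_\delta\cap\{v>\ell\}}d^{\alpha-1},$$
with $C$ independent of $\delta$. Lemma \ref{DG} implies $1=\sup_{\Sigma_\delta} v\le C\delta^\sigma$, which is false for a small definite $\delta$.
\end{proof}

By Theorem \ref{upper}, the position vector has bounded second derivatives in the boundary charts of Lemma \ref{chart}. Hence the graph representation of Section \ref{sec-eq} holds on a region
$$G=\{|x|\le r_0,\ 0\le t\le r_0\}$$
of definite size, with $|\varphi'|\le1$, $|D^2u|\le C$ and $|Du|\le Ct$. By \eqref{conv}, after decreasing $r_0$,
\begin{equation}\label{struct}
\begin{gathered}
ct\le f\le Ct,\qquad f_y=a(x)+E,\qquad|E|\le Ct^\alpha,\\
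a\ge c,\qquad|a|_{C^\alpha}\le C.
\end{gathered}
\end{equation}
Since $f/u_{xx}\le u_{yy}\le C$, we also have $c\le\rho\le C/t$ in $G$.

\begin{lemma}\label{energy}
Let $\Omega\subset G$ be a box $\{|x-x_1|<l,\ 0<t<\delta\}$ or $\{|x-x_1|<l,\ 0<q<\delta\}$, and let $\gamma=\gamma(x)$ be $C^2$. Let either $w=(\rho-\gamma)_+$ with $\gamma\ge0$, or $w=(\gamma-\rho)_+$. If $w$ vanishes on the top and sides of $\Omega$, then
$$\int_\Omega(w_x^2+fw_q^2)\,dxdq\le C\int_{\Omega\cap\{w>0\}}\big(t^{2\alpha-1}\rho^4+|\gamma''|w\big)\,dxdq.$$
\end{lemma}

\begin{proof}
Write $\rho=\gamma\pm w$ on $\{w>0\}$. Test \eqref{rho} with $\pm w\eta^2$, where $\eta=\eta(q)$ increases linearly in $\log q$ from $0$ at $q=\epsilon^2$ to $1$ at $q=\epsilon$. The term containing $a(x)$ has a favorable sign:
$$\pm\int a\rho^2(w\eta^2)_q=-\int2a\rho ww_q\eta^2=\int a\Psi(\eta^2)_q\ge0,$$
where $\Psi=2\int_0^w(\gamma\pm s)s\,ds\ge0$. Hence
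$$\int\eta^2(w_x^2+fw_q^2)\le\int\Big(|\gamma''|w+2fw\eta|w_q|\eta_q+|E|\rho^2\big(\eta^2|w_q|+w(\eta^2)_q\big)\Big).$$
By Lemma \ref{trace}, $\rho\le C'$, and so $t\le C'q$. Therefore $\int f\eta_q^2\to0$ and $\int|E|(\eta^2)_q\to0$ as $\epsilon\to0$. We conclude by the Cauchy inequality and \eqref{struct}.
\end{proof}

\begin{theorem}\label{lower}
We have $\rho\le C$ in $G\cap\{|x|\le r_0/2\}$.
\end{theorem}

\begin{proof}
Let $M_0=\max_G(r_0-|x|)\rho$ be attained at a point $P_1$ with abscissa $x_1$, and put $R=\rho(P_1)$. Let $\delta$ be small. Since $\rho\le C/t$, it suffices to derive a contradiction from the assumptions that $M_0\ge2$, $R\ge1$, and $\rho\le R/2$ for $t\ge\delta$.

By the choice of $P_1$, we have $\rho\le2R$ in $\Omega=\{|x-x_1|<1/R,\ 0<t<\delta\}$. Set
$$v=\frac\rho R-\frac12-2R^2(x-x_1)^2.$$
Then $v(P_1)=1/2$, and $v\le0$ on the top and sides of $\Omega$. Apply Lemma \ref{energy} to $w=R(v-\ell)_+$. Here $\gamma''=4R^3$, $w\le2R$, and $R/2\le\rho\le2R$ on $\{w>0\}$.

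We return to the variables $(x,y)$, using $dxdq=u_{yy}\,dxdy$. The right side in Lemma \ref{energy} is at most $CR^3\int_{\{w>0\}}t^{\alpha-1}dxdy$. The integrand on the left becomes
$$u_{yy}w_x^2-2u_{xy}w_xw_y+u_{xx}w_y^2\ge\frac f2\Big(\frac{w_x^2}{u_{xx}}+\frac{w_y^2}{u_{yy}}\Big)\ge ct(w_x^2+Rw_y^2).$$
Thus
$$\int_{\Omega\cap\{v>\ell\}}t\,(R^{-1}v_x^2+v_y^2)\,dxdy\le C\int_{\Omega\cap\{v>\ell\}}t^{\alpha-1}dxdy.$$
Put $\xi=\sqrt R(x-x_1)$, so that $|\xi|<1$ in $\Omega$. The map $(\xi,y)\mapsto(\xi,t)$ is uniformly bi-Lipschitz. Lemma \ref{DG}, applied in $(\xi,t)$ to $v_+$ extended by zero, gives $1/2\le C\delta^\sigma$. This is false for a small definite $\delta$.
\end{proof}

Theorems \ref{upper} and \ref{lower} and the identity \eqref{kg} show that $c\le|k_g|\le C$.

\section{H\"older Estimates near Boundary}\label{sec-hol}

We now prove the $C^{2,\alpha}$ estimate. In the $(x,q)$-plane, set
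$$Q_r(x_0)=\{|x-x_0|<r,\ 0<q<r^2\},\qquad Q_r=Q_r(0).$$
By Section \ref{sec-sup}, in a box $Q_{2r_1}$ of definite size, $\rho$ lies between positive constants, and $t$ and $f$ are comparable to $q$.

\begin{lemma}\label{osc}
There is a definite $\beta\in(0,\alpha]$ such that $\osc_{Q_r(x_0)}\rho\le Cr^{2\beta}$ for $|x_0|\le r_1$ and $r\le r_1$.
\end{lemma}

\begin{proof}
Rescale $Q_r(x_0)$ to $Q_1$ and replace $f$ by $f/r^2$. Then \eqref{rho} keeps its form, $cq\le f\le Cq$, and $|E|\le C\varepsilon q^\alpha$ with $\varepsilon=r^{2\alpha}$. Let $\rho_-$ and $\rho_+$ be the infimum and supremum of $\rho$ in $Q_1$, and $\omega=\rho_+-\rho_-$. Let $\theta\le1/4$ be fixed below.

Suppose first that $\rho(0,\theta)\ge\rho_-+\omega/2$. The nonnegative function $v=\rho-\rho_-$ solves
$$v_{xx}+(fv_q)_q+2a\rho v_q=-(E\rho^2)_q,$$
which is uniformly elliptic for $\theta/2<q<2\theta$. The Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} gives, for some $c_\theta\in(0,1/2]$,
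$$v(x,\theta)\ge\lambda:=c_\theta\omega-\varepsilon\quad\text{for }|x|\le\tfrac12.$$
If $\lambda\le0$, then $\omega\le\varepsilon/c_\theta$. Otherwise, the function
$$w=\big(\rho_-+\lambda(1-4x^2)-\rho\big)_+$$
vanishes on the top and sides of $\{|x|<1/2,\ 0<q<\theta\}$, and $w\le\lambda$. The rescaled form of Lemma \ref{energy} yields
$$\int q|\nabla(w-\ell)_+|^2\le C\int_{\{w>\ell\}}(\varepsilon^2q^{2\alpha-1}+\lambda^2)\le C(\varepsilon+\lambda)^2\int_{\{w>\ell\}}q^{\alpha-1}.$$
By Lemma \ref{DG}, $w\le C\theta^\sigma(\varepsilon+\lambda)$, with $C$ independent of $\theta$. Fix $\theta$ so that $C\theta^\sigma\le1/4$. Then $\rho\ge\rho_-+\lambda/2-\varepsilon$ in $Q_\theta$.

If $\rho(0,\theta)<\rho_-+\omega/2$, we argue in the same way with $v=\rho_+-\rho$ and $w=(\rho-\rho_++\lambda(1-4x^2))_+$. In all cases, in the original variables,
$$\osc_{Q_{\theta r}(x_0)}\rho\le(1-c)\osc_{Q_r(x_0)}\rho+Cr^{2\alpha}.$$
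Iteration finishes the proof.
\end{proof}

\begin{theorem}\label{C2a}
In a neighborhood of $P$ of definite size, $|u|_{C^{2,\alpha}}+|\varphi|_{C^{2,\alpha}}\le C$.
\end{theorem}

\begin{proof}
Set
$$\mu=\frac fq=\frac1q\int_0^q(a+E)\rho\,dq'.$$
Then $\mu(x,0)=aA$. By Lemma \ref{osc}, $|\mu-\mu(0,0)|\le C(|x|+q)^\beta$ and
\begin{equation}\label{boot}
|\rho-A|\le Cq^\beta.
\end{equation}
Expanding $\rho^2$ about $A$, we write \eqref{Y} as
$$Y_{xx}+\mu qY_{qq}+2\mu(x,0)Y_q=F:=aA^2-a(\rho-A)^2-E\rho^2.$$
By \eqref{boot}, $|F(x,q)-F(x,0)|\le Cq^{\beta'}$ with $\beta'=\min\{2\beta,\alpha\}$. Theorem \ref{schauder}, with $m=2$, bounds $Y$ in $C^{1,\beta'}$ on a smaller box. In particular, \eqref{boot} holds there with $\beta'$ in place of $\beta$. After finitely many repetitions, $Y$ is bounded in $C^{1,\alpha}$.

Since $Y_q\ge c$, the inverse function $q=u_y(x,y)$ is bounded in $C^{1,\alpha}$. The identities
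\begin{equation}\label{rest}
u_{xx}=\frac{f+u_{xy}^2}{u_{yy}},\qquad\varphi''=-aA^2
\end{equation}
give the remaining bounds.
\end{proof}

\section{Higher Order Estimates near Boundary}\label{sec-high}

In this section, we estimate higher derivatives and prove the results stated in the introduction.

\begin{theorem}\label{Cka}
In a neighborhood of $P$ of definite size, $|u|_{C^{k,\alpha}}+|\varphi|_{C^{k,\alpha}}\le C$.
\end{theorem}

\begin{proof}
Let $1\le j\le k-2$, and suppose that $u$ is bounded in $C^{j+1,\alpha}$. For $j=1$, this is Theorem \ref{C2a}. Then $Y$ and $p$ are bounded in $C^{j,\alpha}$ as functions of $(x,q)$. By \eqref{conv}, $K$ is bounded in $C^{j+1,\alpha}$ as a function of $(x,y)$. We shrink neighborhoods as needed.

Put $\Xi=(1+p^2+q^2)^2$ and $V=\partial_q^jY$. By Theorem \ref{interior}, $V$ is $C^2$ for $q>0$. By \eqref{Y},
$$V_{xx}+\partial_q^{j+1}(\Xi K\rho)=0.$$
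Below, dots stand for polynomials in $p$, $q$, derivatives of $Y$ of order at most $j$, and $y$-derivatives of $K$ of order at most $j+1$. These are bounded in $C^\alpha$. Using \eqref{first}, we have
\begin{align*}
\partial_q^{j+1}(K\rho)&=KV_{qq}+(j+2)K_y\rho V_q+\cdots,\\
\partial_q^j(K\rho)&=KV_q+\cdots,\\
\partial_q^{j+1}\Xi&=-4(1+p^2+q^2)pV_x+\cdots.
\end{align*}
All lower $q$-derivatives of $K\rho$ and $\Xi$ are of the dotted type. Hence
\begin{equation}\label{V}
V_{xx}+\mu qV_{qq}+\nu V_q=F_1+bV_x,
\end{equation}
where
$$\mu=\frac\Xi q\int_0^qK_y\rho\,dq',\qquad\nu=(j+2)\Xi K_y\rho+(j+1)\Xi_qK,$$
and $b=4(1+p^2+q^2)pK\rho$. The functions $\mu,\nu,F_1$ are bounded in $C^\alpha$. Moreover, $\nu(x,0)=(j+2)\mu(x,0)$ and $|b|\le Cq^2$.

On a box $\{|x-x_0|<\sqrt{q_0},\ q_0/2<q<2q_0\}$, rescaled to unit size, \eqref{V} is uniformly elliptic with bounded coefficients. Since $V$ is bounded, the interior $W^{2,p}$ estimate gives $|V_x|\le Cq^{-1/2}$. Thus $|bV_x|\le Cq^{3/2}$, and Theorem \ref{schauder} applies with $m=j+2$ and $F=F_1+bV_x$. We conclude that $\partial_q^{j+1}Y$ and $\partial_x\partial_q^jY$ are bounded in $C^\alpha$.

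The other derivatives of order $j+1$ come from the equation. For $0\le i\le j-1$, \eqref{Y} gives
$$\partial_x^{i+2}\partial_q^{j-1-i}Y=-\partial_x^i\partial_q^{j-i}(fY_q).$$
Since $f$ is bounded in $C^{j,\alpha}$, the right side is $-f\partial_x^i\partial_q^{j+1-i}Y$ plus terms bounded in $C^\alpha$. By induction on $i$, $Y$ is bounded in $C^{j+1,\alpha}$, and hence so is $u_y$. By \eqref{rest}, $u$ and $\varphi$ are bounded in $C^{j+2,\alpha}$. Induction on $j$ completes the proof.
\end{proof}

Theorem \ref{bdry} follows from Theorems \ref{interior} and \ref{Cka} and the bound $|k_g|\ge c$.

\begin{proof}[Proof of Theorem \ref{main}]
We first verify \eqref{hypb}. Only the diameter needs an argument. Where $K\le1/(2\Lambda)$, we have $|\nabla K|\ge1/(2\Lambda)$. Following a gradient curve of $K$ upward, we see that every point lies within distance $1$ of a point where $K\ge1/(2\Lambda)$. On the ball of radius $1/(4\Lambda^2)$ about the latter point, $K\ge1/(4\Lambda)$. By Lemma \ref{chart}, this ball carries total curvature at least $c$. Since $\int K=4\pi$, a set of points at mutual distance at least $4$ has bounded cardinality. As $\Sigma$ is connected, $\diam\Sigma\le C$.

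Following a gradient curve downward, we also get $K\ge\min\{d,1\}/(2\Lambda)$. So Theorems \ref{interior} and \ref{Cka} cover $\Sigma$ by a bounded number of graphs with uniform $C^{k,\alpha}$ bounds, boundary curves included. Since $|k_g|\le C$, each face contains a disc of definite radius, and hence $J\le C$. This proves the estimate.

Given a sequence in $\mathcal A_{k,\alpha,\Lambda}$, translate so that the bodies contain a fixed ball. The boundary charts keep distinct faces a definite distance apart. By the Arzel\`a-Ascoli theorem, a subsequence converges in $C^{k,\beta}$, for all $\beta<\alpha$, to a surface satisfying Definition \ref{dfn}(1). By \eqref{conv}, the curvatures converge in $C^{k-1,\beta}$ in the graph coordinates, so \eqref{hyp} passes to the limit. At an interior zero of the limit curvature, $\nabla K$ would vanish, contrary to \eqref{hyp}. Hence the limit lies in $\mathcal A_{k,\alpha,\Lambda}$.
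\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The bounds on $g$ imply \eqref{hyp} with a larger $\Lambda$. By Theorem \ref{main}, the components $h_{ij}$ are bounded in $C^{k-2,\alpha}(\bar D)$. Now use $\mathbf r_{ij}=\Gamma_{ij}^l\mathbf r_l+h_{ij}\mathbf n$ repeatedly.
\end{proof}

\section{Optimality}\label{sec-ex}

We show that the exponent and the nondegeneracy condition in Theorem \ref{main} cannot be relaxed.

Consider surfaces of revolution with metric $dt^2+B(t)^2ds^2$, $0\le t\le1$, where $B(0)=B'(0)=1$. Put $b=-B''$ and $B'=\cos\theta$. Then $K=b/B$, the meridians have curvature $\theta'$, and
$$1-\cos\theta=\int_0^tb.$$
Suppose that $b>0$ in $(0,1)$, $b(0)=0<b'(0)$, $b=1-t$ near $t=1$, and $\int_0^1b=2$. This gives an Alexandrov-Nirenberg surface with two faces. Below we prescribe $b=b_\epsilon$ near $t=0$, and extend it so that it converges smoothly elsewhere as $\epsilon\to0$, with a limit positive in $(0,1)$.

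\begin{prop}
Let $k\ge2$ and $\alpha\in[0,1)$. There are smooth Alexandrov-Nirenberg surfaces, with $|g|_{C^{k+1,\alpha}}$, $1/(K+|\nabla K|)$ and $1/|k_g|$ uniformly bounded, for which $h$ is unbounded in $C^{k-2,\beta}$ for all $\beta>\alpha$. If $\alpha=0$, no subsequence converges in $C^k$.

For $\alpha>0$, the bound on $h$ in $C^{k-2,\alpha}$ also fails if $|\nabla K|$ may tend to zero on $\partial\Sigma$, even if $|k_g|$ and, away from $\partial\Sigma$, $K$ stay bounded below.
\end{prop}

\begin{proof}
Take $b_\epsilon=t+\epsilon^{k-1+\alpha}\zeta'(t/\epsilon)$, where $\zeta\in C_c^\infty((1,2))$ is nonzero and small in $C^2$. The stated bounds hold. Let $\theta_0$ correspond to $b=t$. Then $\theta_\epsilon-\theta_0$ is supported in $[\epsilon,2\epsilon]$, and $\epsilon^{1-k-\alpha}(\theta_\epsilon-\theta_0)(\epsilon s)$ converges smoothly to a nonzero function of $s$. Hence $\partial_t^{k-2}\theta_\epsilon'$ oscillates by at least $c\epsilon^\alpha$ on $[\epsilon,2\epsilon]$. This proves the first part.

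For the second, take $b_\epsilon=\epsilon t+t^\gamma$, with $\gamma=1+\alpha$ if $k=2$ and $\gamma=2$ if $k\ge3$. The metrics are bounded in $C^{k+1,\alpha}$. In the limit, $\theta'$ is comparable to $t^{(\gamma-1)/2}$, so it is not in $C^{k-2,\alpha}$.
\end{proof}

\begin{prop}\label{ex-int}
There is a sequence of smooth Alexandrov-Nirenberg surfaces with one face, satisfying \eqref{old} uniformly for each $k$, which has no subsequence converging in $C^2$.
\end{prop}

\begin{proof}
By Jiang and Shi \cite[Theorem 1.1]{JS}, there is a smooth metric $g$ on $\mathbb S^2$, with $K>0$ except at one point $P_0$, which has no $C^2$ isometric embedding in $\mathbb R^3$. Choose a smooth $\phi$ with $\Delta\phi<0$ near $P_0$. For small $\epsilon>0$, the metrics $e^{2\epsilon\phi}g$ have positive curvature, and hence smooth convex embeddings \cite{N1}. By \cite{GL}, a subsequence converges in $C^1$ to an isometric embedding of $g$. By interior estimates, the convergence is smooth away from $P_0$. So the limit surface is not $C^2$ near the image of $P_0$.

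Near another fixed point, write the approximating surfaces as graphs $u_\epsilon\ge0$ over their tangent planes. Fix a small $\delta$ and a smooth convex $\psi$ on $[\delta,\infty)$ with $\psi'(\delta)=0<\psi''(\delta)$ and $\psi(s)=s$ for $s\ge3\delta$. Remove $\{u_\epsilon<\delta\}$ and replace $u_\epsilon$ by $\psi(u_\epsilon)$. Since
$$\det D^2\psi(u)=\psi'^2\det D^2u+\psi'\psi''\,(\operatorname{cof}D^2u)(Du,Du),$$
we obtain Alexandrov-Nirenberg surfaces with $|\nabla K|$ and $|k_g|$ bounded below on the boundary. Their metrics converge smoothly, and the surfaces are unchanged near $P_0$.
\end{proof}

For convergence in $C^3$, an elementary example suffices. Take a surface of revolution with a pole at $t=0$, that is, $B(0)=0$, and with $b_\epsilon=\epsilon t+t^3$ near $0$ and $\int_0^1(1-t)b_\epsilon<1-c$. In the limit, the mean curvature is comparable to the distance from the pole, so it is not differentiable.

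Finally, we record what remains without any nondegeneracy. The following bound removes the boundary term from \cite[Lemma 2.6]{HHH}.

\begin{prop}
If $\Sigma$ is an Alexandrov-Nirenberg surface of class $C^4$, then $S\le C$ on $\Sigma$ and $|k_g|\ge|\nabla K|/C^2$ on $\partial\Sigma$, where $C$ depends only on $|K|_{C^2}$ and $\diam\Sigma$.
\end{prop}

\begin{proof}
Put the origin on $\Sigma$ and set $w=\log S+|\mathbf r|^2/2$. The Hessian of $|\mathbf r|^2/2$ is $g+(\mathbf r\cdot\mathbf n)h$. By \eqref{S}, up to the boundary,
$$S\,T^{ij}w_{ij}+2\nabla K\cdot\nabla w\ge S^2-2|\mathbf r|KS-2|\mathbf r||\nabla K|+\Delta K.$$
The left side is nonpositive at an interior maximum of $w$. At a boundary maximum, we have $w_{ss}\le0$ along $\partial\Sigma$ and $e_2w\le0$. So the left side, which equals
$$SN(w_{ss}+|k_g|\,e_2w)+2|\nabla K|\,e_2w,$$
is again nonpositive. Thus $S\le C$, and \eqref{kg} gives the second claim.
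\end{proof}

\section{Appendix: Schauder Estimates}\label{sec-app}

Here we prove the linear estimate used in Sections \ref{sec-hol} and \ref{sec-high}. No boundary condition is imposed. As in the partial Schauder theory \cite{DK}, the rate of continuity of the right side matters in one direction only. Set
$$\mathcal L=\partial_{xx}+\mu q\,\partial_{qq}+\nu\,\partial_q,$$
and write $\nu_0(x)=\nu(x,0)$ and $F_0(x)=F(x,0)$.

\begin{theorem}\label{schauder}
Let $m\ge2$ be an integer, $\alpha,\beta\in(0,1)$, and $\mu,\nu,F\in C(\bar Q_{r_1})$. Let $V\in C^2(Q_{r_1})$ solve $\mathcal LV=F$. Assume that
\begin{gather*}
|V|+|F|\le C_0,\qquad C_0^{-1}\le\mu(0,0)\le C_0,\qquad|\mu-\mu(0,0)|\le C_0(|x|+q)^\beta,\\
\nu_0=m\mu(\cdot,0),\qquad|\nu-\nu_0|+|F-F_0|\le C_0q^\alpha.
\end{gather*}
Then $|V|_{C^{1,\alpha}(\bar Q_{r_2})}\le C$, where $r_2>0$ and $C$ depend only on $m,\alpha,\beta,C_0,r_1$.
\end{theorem}

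\begin{proof}
Replace $V$ by $V(rx,\mu(0,0)r^2q)/(2C_0)$ with $r$ small. We may then assume that, in $Q_2$,
$$|V|\le\tfrac12,\qquad|F|+|\mu-1|+|\nu-m|\le\varepsilon,\qquad|\nu-\nu_0|+|F-F_0|\le\varepsilon q^\alpha,$$
where $\varepsilon$ is as small as we wish, depending on $m$ and $\alpha$. On compact subsets of $\{q>0\}$, we use the interior $W^{2,p}$ estimate \cite[Theorem 9.11]{GT}, with $p$ so large that $W^{2,p}\subset C^{1,\alpha}$. Its proof only needs the leading coefficients to have small local oscillation.

{\it Step 1.} We claim that there are $C_1$, $\theta\in(0,1/2)$ and $\varepsilon_1>0$, depending only on $m$ and $\alpha$, with the following property. If $|W|\le1$ and $|\mu-1|+|\nu-m|+|\mathcal LW|\le\varepsilon_1$ in $Q_1$, then $|W-\Pi|\le\frac12\theta^{2+2\alpha}$ in $Q_\theta$ for some
\begin{equation}\label{poly}
\Pi=c_0+c_1x+(c_2+c_3x)q-m\Big(\frac{c_2x^2}2+\frac{c_3x^3}6\Big),\qquad|c_i|\le C_1.
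\end{equation}

First let $|W_\infty|\le1$ solve the model equation $W_{xx}+qW_{qq}+mW_q=0$ in $Q_1$. For $\xi\in\mathbb R^{2m}$, the function $W_\infty(x,|\xi|^2/4)$ is bounded and harmonic off the line $\xi=0$. So it extends harmonically across this line. Its cubic Taylor polynomial at the origin is harmonic and radial in $\xi$, and hence has the form \eqref{poly}. Thus $|W_\infty-\Pi|\le C\theta^4$ in $Q_\theta$. We fix $\theta$ so that this is at most $\frac14\theta^{2+2\alpha}$. Note also that $\partial_qW_\infty$ and $q\partial_{qq}W_\infty$ are bounded in $Q_{3/4}$.

If the claim failed for every $\varepsilon_1$, we would have counterexamples $W_i$, for operators $\mathcal L_i$, with $\varepsilon_1=1/i$. A subsequence converges locally uniformly in $Q_1$ to such a $W_\infty$. It suffices to show that the convergence is uniform in $Q_{1/2}$. Fix $|x_0|\le1/2$ and small $\delta,\tau>0$. On $\{|x-x_0|\le1/4,\ 0<q\le\delta\}$, consider
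$$Z=\sup_{|x|\le3/4}|W_i-W_\infty|(x,\delta)+32(x-x_0)^2+65(\delta-q)-\tau\log q.$$
For large $i$, we have $\nu_i\ge3/2\ge\mu_i$, so $\mathcal L_iZ\le-1$. On the other hand, $\mathcal L_i(W_i-W_\infty)\to0$ uniformly. Moreover, $Z\ge|W_i-W_\infty|$ on the top, on the sides, and near $q=0$. By the maximum principle, this inequality holds throughout. Letting $\tau\to0$, we get $|W_i-W_\infty|(x_0,q)\le o(1)+65\delta$ for $q\le\delta$, uniformly in $x_0$. This proves the claim.

{\it Step 2.} Fix a point $(x_0,0)$ with $|x_0|\le1$, and take it as the origin. Call
$$\Pi=\psi(x)+(b+b'x)q$$
a profile if $b,b'$ are constants and $\psi''+\nu_0(b+b'x)=F_0$. For a profile,
\begin{equation}\label{err}
\mathcal L(V-\Pi)=F-F_0-(\nu-\nu_0)(b+b'x).
\end{equation}
Put $s_j=\theta^j$. We construct profiles $\Pi_j$ such that $|V-\Pi_j|\le s_j^{2+2\alpha}$ in $Q_{s_j}$ and
$$|b_{j+1}-b_j|\le C_1s_j^{2\alpha},\qquad|b_{j+1}'-b_j'|\le C_1s_j^{2\alpha-1}.$$
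We start with $b_0=b_0'=0$ and $\psi_0(0)=\psi_0'(0)=0$. Suppose $\Pi_0,\dots,\Pi_j$ are constructed. Summing the increments,
\begin{equation}\label{coef}
|b_j|\le C_2,\qquad|b_j'|\le C_2s_j^{\alpha-1},
\end{equation}
with $C_2$ depending only on $m$ and $\alpha$. By \eqref{err}, the function
$$W=s_j^{-2-2\alpha}(V-\Pi_j)(s_jx,s_j^2q)$$
satisfies $|\mathcal LW|\le(1+2C_2)\varepsilon$ for the rescaled operator. So Step 1 applies for small $\varepsilon$.

In the polynomial \eqref{poly}, replace the last term by the solution $\chi$ of
$$\chi''=-\nu_0(s_jx)(c_2+c_3x),\qquad\chi(0)=\chi'(0)=0.$$
This changes it by at most $2C_1\varepsilon\le\frac12\theta^{2+2\alpha}$. Scaling the result back and adding it to $\Pi_j$, we obtain the profile $\Pi_{j+1}$.

{\it Step 3.} Let $0<q_0\le1/4$ and $r=2\sqrt{q_0}$, and choose $j$ with $s_{j+1}<r\le s_j$. On the box $\{|x|<r/2,\ r^2/8<q<r^2/2\}$, we have
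$$|V-\Pi_j|\le Cr^{2+2\alpha},\qquad|\mathcal L(V-\Pi_j)|\le Cr^{2\alpha}.$$
Rescale this box to unit size and apply the interior estimate. On the Euclidean disc $B$ with center $(0,q_0)$ and radius $q_0/4$, we get $[D(V-\Pi_j)]_{C^\alpha(B)}\le C$. By \eqref{coef}, $|D^2\Pi_j|\le Cr^{\alpha-1}$ in $B$, and so
$$[D\Pi_j]_{C^\alpha(B)}\le Cr^{\alpha-1}q_0^{1-\alpha}\le C.$$

Hence $[DV]_{C^\alpha}\le C$ on every disc with center $(x_0,q_0)$ and radius $q_0/4$, for $|x_0|\le1$ and $q_0\le1/4$. Join two nearby points $P_1,P_2$ by moving vertically up a distance $|P_1-P_2|$, across, and down. Summing over such discs along this path gives a geometric series, so $|DV(P_1)-DV(P_2)|\le C|P_1-P_2|^\alpha$. Together with $|V|\le1/2$, this proves the theorem.
\end{proof}

\end{document}
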